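\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\N}{\operatorname{N}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Cyclic codes with a few weights]{A short proof for a class of cyclic codes with optimal three weights or a few weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heng and Yue expressed the weights of a class of $[q^k-1,k+1]$ cyclic codes by Gauss sums. They proved that such a code meets the Griesmer bound exactly when a certain greatest common divisor $d$ equals $1$, and that it then has three weights. In this paper, we give a shorter proof. After each coordinate is divided by a nonzero scalar, the codewords become affine functions on the subgroup of index $d$ of $\F_{q^k}^*$, with every point repeated $d$ times. The three-weight theorem and its converse then follow by counting, without any characters. The same reduction yields the Gauss sum formula and the weight distributions for $d=2,3,4$.
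\end{abstract}
\maketitle

\section{Introduction}

Throughout, $q$ is a prime power and $\F_q$ is the field of order $q$. A subspace of $\F_q^n$ of dimension $l$ and minimum Hamming weight $h$ is an $[n,l,h]$ linear code, and it is \emph{cyclic} if the cyclic shift maps it to itself. If it has $A_i$ words of weight $i$, then $(A_0,\ldots,A_n)$ is its weight distribution and $\sum_iA_iz^i$ is its weight enumerator.

Fix a positive integer $k$ and put $n=q^k-1$ and $\Delta=n/(q-1)$. Write $\Tr$ and $\N$ for the trace and the norm from $\F_{q^k}$ to $\F_q$, so that $\N(x)=x^{\Delta}$. Let $e_1,e_2$ be integers with $\gcd(\Delta,e_2)=1$, and set
$$d=\gcd(q-1,ke_1-e_2).$$
We study the code $\C_{(\Delta e_1,e_2)}=\{c(a,b):a\in\F_q,\ b\in\F_{q^k}\}$, where
\begin{equation}\label{code}
c(a,b)=\bigl(a\N(x)^{e_1}+\Tr(bx^{e_2})\bigr)_{x\in\F_{q^k}^*}.
\end{equation}
It is cyclic when the coordinates are ordered by the powers of a primitive element. The earlier results on this code are as follows.

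(1) Vega \cite{V1} found the weight distribution for $k=2$ and $d=1$, and showed that the code then meets the Griesmer bound.

(2) Heng and Yue \cite{HY} treated every $k$. They expressed all the weights by Gauss sums \cite[Theorem 3.4]{HY}. They deduced that the code is an optimal three-weight code for $d=1$, and that it is not optimal for $d>1$ \cite[Theorem 4.2]{HY}. They also found the distributions for $d=2,3,4$. Their proof evaluates a double exponential sum by a formula for monomial sums and the Davenport--Hasse theorem. For the converse, they invert a character matrix and estimate the solution.

(3) Vega \cite{V2} reproved the three-weight distribution without the Davenport--Hasse theorem, and characterized the cyclic codes having this distribution. His is the simplest earlier proof that we know. It keeps the double exponential sum, constructs a bijection of its index set, and shows by a study of fibres that the sum is a multiple of $d$ \cite[Lemmas 4--7]{V2}.

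In this paper, we work with the codewords themselves. Everything follows from the factorization
$$a\N(x)^{e_1}+\Tr(bx^{e_2})=\N(x)^{e_1}\bigl(a+\Tr(bx^{e_2-\Delta e_1})\bigr)$$
and the fact that $x\mapsto x^{e_2-\Delta e_1}$ is $d$-to-one. We obtain the following.

(1) The three-weight theorem and its converse (Theorem \ref{three}) are proved from Lemmas \ref{key} and \ref{easy} alone. No character or exponential sum occurs.

(2) The Gauss sum formula (Theorem \ref{gauss}) reduces to one character sum over a hyperplane. Its last step is the Davenport--Hasse theorem, of which we include a short proof.

The hypothesis $\gcd(q-1,e_1,e_2)=1$ of \cite{HY} serves there to make the length equal to $q^k-1$. We fix this length in \eqref{code} and do not need the hypothesis.

The ingredients are not new. Rescaling coordinates to shift the zeros of a cyclic code is a standard equivalence; see \cite{ALV,DL}. Codes of the shape $a+\Tr(by)$, to which we reduce, were studied in \cite{LY}. The idea of obtaining a converse from divisibility by $d$ is Vega's \cite{V1,V2}. Character sums over a trace hyperplane are the classical Eisenstein sums \cite{BEW}. Our contribution is the observation that rescaling applies to \eqref{code} and replaces the exponential sum calculations of \cite{HY,V1,V2}.

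Section 2 collects facts on Gauss and Jacobi sums. Section 3 contains the reduction and the weight formula. Section 4 treats $d=1,2,3,4$, and Section 5 concludes the paper. We also use the notation below.

\medskip
\begin{tabular}{ll}
$w_H$ & Hamming weight,\\
$w_0$ & the integer $q^{k-1}(q-1)-1=n-q^{k-1}$,\\
$D$ & the subgroup of index $d$ of $\F_{q^k}^*$,\\
$\chi$ & canonical additive character of $\F_q$,\\
$\varphi$ & a multiplicative character of $\F_q$ of order $d$.
\end{tabular}

\section{Preliminaries}

Nothing in this section is needed for Theorem \ref{three}.

\subsection{Gauss sums}
For a multiplicative character $\psi$ of $\F_q$ and $r\ge1$, put
$$G_r(\psi)=\sum_{y\in\F_{q^r}^*}\psi(\N_{q^r/q}(y))\,\chi(\Tr_{q^r/q}(y)),\qquad G(\psi)=G_1(\psi).$$
We set $\psi(0)=0$, even for trivial $\psi$. The next lemma is the Davenport--Hasse theorem. The proof is Weil's argument \cite{W} (see also \cite[Theorem 5.14]{L}), written as a finite double count.

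\begin{lem}\label{DH}
For all $\psi$ and $k\ge1$, we have $G_k(\psi)=(-1)^{k-1}G(\psi)^k$.
\end{lem}

\begin{proof}
For a monic $f\in\F_q[X]$ whose roots, with multiplicity, have sum $\sigma$ and product $\pi$, put $\lambda(f)=\chi(\sigma)\psi(\pi)$. Then $\lambda(fg)=\lambda(f)\lambda(g)$. Let $L_r$ be the sum of $\lambda(f)$ over the monic $f$ of degree $r$. We have $L_0=1$ and $L_1=G(\psi)$. For $r\ge2$ we have $L_r=0$, because $\sigma$ ranges over $\F_q$ independently of $\pi$.

For $y\in\F_{q^r}$ put $f_{r,y}=\prod_{i=0}^{r-1}(X-y^{q^i})$, so that $\sum_y\lambda(f_{r,y})=G_r(\psi)$. Each $f_{r,y}$ is a power of the minimal polynomial of $y$, and each positive power of a monic irreducible $P$ arises from exactly $\deg P$ pairs $(r,y)$. Hence a monic $f$ of degree $k$ is divisible by $f_{r,y}$ for exactly $k$ pairs $(r,y)$. Summing $\lambda(f)$ over all factorizations $f=f_{r,y}\,g$ gives
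$$kL_k=\sum_{r=1}^kG_r(\psi)L_{k-r}.$$
For $k\ge2$ this says $0=G_k(\psi)+G_{k-1}(\psi)G(\psi)$, and the lemma follows by induction.
\end{proof}

\subsection{Jacobi sums}
Put $J(\psi)=\sum_{u\in\F_q}\psi(u)\psi(1-u)$. To make the weight formula explicit we use the standard identities \cite[Chapter 5]{L}
\begin{equation}\label{std}
G(\bar\psi)=\psi(-1)\overline{G(\psi)},\qquad |G(\psi)|^2=q,\qquad G(\psi)^2=J(\psi)G(\psi^2).
\end{equation}
The second requires $\psi$ to be nontrivial, and the third requires $\psi^2$ to be nontrivial. For trivial $\psi$ we have $G(\psi)=-1$.

\section{Weights of the cyclic code $\C_{(\Delta e_1,e_2)}$}

We begin with the reduction.

\begin{lem}\label{key}
For all $a\in\F_q$ and $b\in\F_{q^k}$,
$$w_H(c(a,b))=n-d\cdot|\{y\in D:\Tr(by)=-a\}|.$$
In particular, $d$ divides every weight.
\end{lem}

\begin{proof}
Put $m=e_2-\Delta e_1$. Since $\N(x)^{e_1}=x^{\Delta e_1}$ lies in $\F_q^*$, the coordinate of $c(a,b)$ at $x$ equals $\N(x)^{e_1}(a+\Tr(bx^m))$. It vanishes exactly when $\Tr(bx^m)=-a$. Now $n=\Delta(q-1)$, the integer $m$ is prime to $\Delta$, and $\Delta\equiv k\pmod{q-1}$. Thus
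$$\gcd(n,m)=\gcd(q-1,m)=d,$$
and $x\mapsto x^m$ maps $\F_{q^k}^*$ onto $D$ with fibres of size $d$.
\end{proof}

\begin{lem}\label{easy}
If $a\ne0$, then $w_H(c(a,0))=n$. If $b\neq0$, then $w_H(c(0,b))=q^{k-1}(q-1)$. For $k\ge2$ the code has dimension $k+1$.
\end{lem}

\begin{proof}
The first claim is clear. Whether $\Tr(bx)$ vanishes depends only on the class of $x$ in $\F_{q^k}^*/\F_q^*$. This group has order $\Delta$, so $x\mapsto x^{e_2}$ permutes it. Hence $\Tr(bx^{e_2})$ has as many zeros in $\F_{q^k}^*$ as $\Tr(bx)$, namely $q^{k-1}-1$. For $k\ge2$ the weights of $c(a,0)$ and $c(0,b)$ are nonzero and different, so $c(a,b)=c(a,0)+c(0,b)$ vanishes only if $a=b=0$.
\end{proof}

Together with Lemma \ref{easy}, the next result is \cite[Theorem 3.4]{HY}.

\begin{thm}\label{gauss}
If $a\neq0$ and $b\ne0$, then
$$w_H(c(a,b))=\frac{(q^k-1)(q-1)}{q}-\frac{(-1)^{k-1}}{q}\sum_{j=0}^{d-1}\bar\varphi^{\,j}\bigl(\N(b)a^{-k}\bigr)G(\bar\varphi^{\,jk})G(\varphi^j)^k.$$
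\end{thm}

\begin{proof}
The norm is onto, so the character $\varphi\circ\N$ has order $d$ and kernel $D$. Thus $\sum_{j=0}^{d-1}\varphi^j(\N(y))$ is $d$ on $D$ and $0$ elsewhere. Replacing $y$ by $y/b$ in Lemma \ref{key}, we get
$$n-w_H(c(a,b))=\sum_{j=0}^{d-1}\bar\varphi^{\,j}(\N(b))\sum_{\Tr(y)=-a}\varphi^j(\N(y)).$$
For any multiplicative character $\psi$ of $\F_q$, orthogonality gives
\begin{align*}
q\sum_{\Tr(y)=-a}\psi(\N(y))
&=\sum_{z\in\F_q}\chi(az)\sum_{y\in\F_{q^k}^*}\psi(\N(y))\chi(\Tr(zy))\\
&=\sum_{y\in\F_{q^k}^*}\psi(\N(y))+G_k(\psi)\sum_{z\in\F_q^*}\chi(az)\bar\psi^k(z).
\end{align*}
Here we split off $z=0$, and for $z\neq0$ replaced $y$ by $y/z$ and used $\N(z)=z^k$. In the last line, the first sum is $n$ for trivial $\psi$ and $0$ otherwise, and the second sum is $\psi(a^k)G(\bar\psi^k)$. Take $\psi=\varphi^j$ and apply Lemma \ref{DH}.
\end{proof}

\begin{cor}\label{dist}
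Let $k\ge2$. For a complex $d$-th root of unity $s$, put
$$W(s)=w_0+\frac{(-1)^k}{q}\sum_{j=1}^{d-1}s^jP_j,\qquad P_j=G(\bar\varphi^{\,jk})G(\varphi^j)^k.$$
Then $\C_{(\Delta e_1,e_2)}$ has the weight distribution in Table 1, where the frequencies of equal weights are to be added. Its minimum distance is at least $w_0-(d-1)q^{(k-1)/2}$.
\end{cor}

\begin{center}\small
\begin{tabular}{cc}
\multicolumn{2}{c}{Table 1. The distribution for arbitrary $d$}\\
\hline
Weight & Frequency\\
\hline
$0$ & $1$\\
$W(s)$, for each $s$ with $s^d=1$ & $(q-1)(q^k-1)/d$\\
$q^{k-1}(q-1)$ & $q^k-1$\\
$q^k-1$ & $q-1$\\
\hline
\end{tabular}
\end{center}

\begin{proof}
In Theorem \ref{gauss} the summand with $j=0$ is $(-1)^{k-1}$, so the weight is $W(s)$ with $s=\bar\varphi(\N(b)a^{-k})$. The map $(a,b)\mapsto s$ is a homomorphism from $\F_q^*\times\F_{q^k}^*$ onto the $d$-th roots of unity, so its fibres have equal size. Lemma \ref{easy} gives the other rows, and $|P_j|\le q^{(k+1)/2}$ gives the bound.
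\end{proof}

\section{Weight distributions of $\C_{(\Delta e_1,e_2)}$ for small $d$}

From now on $k\ge2$.

\subsection{$d=1$}
The Griesmer bound \cite[Section 2.7]{HP} says that a linear code over $\F_q$ of dimension $l$ and minimum distance $h$ has length at least $\sum_{i=0}^{l-1}\lceil h/q^i\rceil$. As in \cite{HY}, a code is called \emph{optimal} if equality holds. The following is \cite[Theorem 4.2]{HY}.

\begin{thm}\label{three}
The code $\C_{(\Delta e_1,e_2)}$ is optimal if and only if $d=1$. In that case it is a three-weight $[q^k-1,\,k+1,\,q^{k-1}(q-1)-1]$ code with the weight distribution in Table 2.
\end{thm}

\begin{center}\small
\begin{tabular}{cc}
\multicolumn{2}{c}{Table 2. The distribution for $d=1$}\\
\hline
Weight & Frequency\\
\hline
$0$ & $1$\\
$q^{k-1}(q-1)-1$ & $(q-1)(q^k-1)$\\
$q^{k-1}(q-1)$ & $q^k-1$\\
$q^k-1$ & $q-1$\\
\hline
\end{tabular}
\end{center}

\begin{proof}
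Let $h$ be the minimum distance. The sum $\sum_{i=0}^k\lceil h/q^i\rceil$ is strictly increasing in $h$, and at $h=w_0$ it equals
$$w_0+\sum_{i=1}^{k-1}(q^{k-i}-q^{k-i-1})+1=n.$$
So the code is optimal exactly when $h=w_0$.

If $d=1$, then $D=\F_{q^k}^*$. For $a,b\ne0$ the equation $\Tr(by)=-a$ has $q^{k-1}$ solutions, all nonzero, so $c(a,b)$ has weight $w_0$ by Lemma \ref{key}. With Lemma \ref{easy} this gives Table 2, and $h=w_0$.

Conversely, if $h=w_0$, then $d\mid w_0$ by Lemma \ref{key}. But $d\mid q-1$ and $w_0\equiv-1\pmod{q-1}$, so $d=1$.
\end{proof}

\begin{rem}
The proof of Lemma \ref{key} identifies the optimal codes. For $d=1$, the code is monomially equivalent to $\{(a+\Tr(by))_{y\ne0}\}$, the punctured first-order generalized Reed--Muller code.
\end{rem}

\begin{exa}
Take $q=4$, $k=3$ and $e_1=e_2=1$. Then $e_2-\Delta e_1=-20$ is prime to $63$, and we get a $[63,4,47]$ code with weight enumerator $1+189z^{47}+63z^{48}+3z^{63}$, as in \cite[Example 4.4]{HY}.
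\end{exa}

\subsection{$d=2$}
For $d>1$ it remains to evaluate the numbers $W(s)$ of Table 1. As in \cite[Theorems 4.6, 4.10 and 4.21]{HY}, this is a substitution of known Gauss sums. Note that $\gcd(k,d)=1$, since a common divisor of $k$ and $d$ divides both $\Delta$ and $e_2$. Note also that $P_{d-j}=\overline{P_j}$ by \eqref{std}.

\begin{thm}
If $d=2$, the two weights $W(s)$ are $w_0\pm q^{(k-1)/2}$.
\end{thm}

\begin{proof}
Here $k$ is odd and $G(\varphi)^2=\pm q$, so $P_1=G(\varphi)^{k+1}=\pm q^{(k+1)/2}$.
\end{proof}

\subsection{$d=3$}
Write $J=J(\varphi)$.

\begin{thm}
If $d=3$, then $W(s)=w_0+2(-1)^k\Re(s\theta)$, where
$$\theta=\begin{cases}(qJ)^{(k-1)/3}&\text{if }k\equiv1\pmod3,\\ q^{-1}(qJ)^{(k+1)/3}&\text{if }k\equiv2\pmod3.\end{cases}$$
\end{thm}

\begin{proof}
Since $\varphi(-1)=1$, \eqref{std} gives $G(\varphi)G(\bar\varphi)=q$ and $G(\varphi)^3=qJ$. In the two cases, $P_1$ is $qG(\varphi)^{k-1}$ and $G(\varphi)^{k+1}$ respectively. So $P_1=q\theta$ and $P_2=q\bar\theta$.
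\end{proof}

\subsection{$d=4$}
Again write $J=J(\varphi)$.

\begin{thm}
If $d=4$, the four weights $W(s)$ are, up to order, the numbers $w_0-s^2q^{(k-1)/2}-2\Re(s\theta)$ with $s^4=1$, where
$$\theta=\begin{cases}(qJ^2)^{(k-1)/4}&\text{if }k\equiv1\pmod4,\\ q^{-1}(qJ^2)^{(k+1)/4}&\text{if }k\equiv3\pmod4.\end{cases}$$
\end{thm}

\begin{proof}
By \eqref{std}, $G(\varphi^2)^2=q$ and $G(\varphi)^4=qJ^2$. Hence $P_2=q^{(k+1)/2}$. In the two cases, $P_1$ is $\varphi(-1)qG(\varphi)^{k-1}$ and $G(\varphi)^{k+1}$ respectively. So $P_1=\pm q\theta$, and the sign is absorbed by replacing $s$ with $-s$.
\end{proof}

\begin{exa}
Take $q=k=5$ and $e_1=e_2=1$, so that $d=4$ and $w_0=2499$. If $\varphi(2)=\sqrt{-1}$, then $J=-1-2\sqrt{-1}$ and $\theta=-15+20\sqrt{-1}$. The weights $W(s)$ are $2444$, $2484$, $2504$ and $2564$, each with frequency $3124$. This agrees with the computer calculation in \cite[Example 4.25]{HY}.
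\end{exa}

\section{Concluding remarks}

In this paper, we have shown that $\C_{(\Delta e_1,e_2)}$ is a rescaled $d$-fold repetition of the code of affine functions on $D$. This explains both halves of the optimality theorem of Heng and Yue. For $d=1$ the code is a punctured Reed--Muller code, and for $d>1$ the repetition rules out the only minimum distance at which the Griesmer bound is met. Gauss sums enter only when $d>1$, to count the points of $D$ on an affine hyperplane. Explicit tables for $d\ge5$ depend on evaluating the products $P_j$, which we have not attempted.

\end{document}
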